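# Random walks in deterministic systems: the optimal local limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosloff and Sanadhya proved that every ergodic aperiodic system carries a square integrable $\mathbb Z^d$-valued function satisfying the local central limit theorem. We show that the function can take values in $\{-1,0,1\}^d$ and that the error can be $O(\psi(n)/n)$ for any prescribed $\psi(n)\to\infty$. The error $O(1/n)$ is impossible over an irrational rotation. More generally, every aperiodic system simulates every Liouville random walk on a countable group. This gives stable local limit theorems and a sharp strong approximation. We also strengthen their non-convergence theorem by realizing arbitrary correlations along any two injective sequences of zero Banach density.

## 1. Introduction

A *system* is a measure preserving map $T$ of a standard probability space $(X,m)$. It need not be invertible or ergodic. It is *aperiodic* if its periodic points form a null set. It is *rigid* if there are $n_i\to\infty$ with $h\circ T^{n_i}\to h$ in $L^2$ for all $h\in L^2$. Irrational rotations are rigid.

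For a function $f$ with values in a countable group $G$, put
$$S_nf=f\cdot(f\circ T)\cdots(f\circ T^{n-1}).$$
We use additive notation in abelian groups. We write $\mathcal L(Y)$ for the law of $Y$, $\nu^n$ for the $n$-th convolution power of $\nu$, and $\|\cdot\|_1,\|\cdot\|_\infty$ for the norms of $\ell^1(G),\ell^\infty(G)$. Throughout, $\psi:\mathbb N\to(0,\infty)$ is any function with $\psi(n)\to\infty$.

### Previous results

Burton and Denker [BD] showed that every aperiodic system carries a function satisfying the central limit theorem. Kosloff and Sanadhya [KS1, Theorem 1.1] proved that every ergodic aperiodic system carries a centered square integrable $f:X\to\mathbb Z^d$ with
$$
\mathrm{Err}_n(f,\sigma):=\sup_{x\in\mathbb Z^d}n^{d/2}\Big|m(S_nf=x)-\frac{e^{-|x|^2/(2n\sigma^2)}}{(2\pi n\sigma^2)^{d/2}}\Big|\longrightarrow0,
\qquad \sigma^2=2(\ln2)^2 .
$$
The case $d=1$ is due to Kosloff and Volný [KV1]. In that case Chandgotia, Kosloff and Sanadhya [CKS] removed ergodicity. None of these statements gives a rate or a bounded function.

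Kosloff and Volný also proved non-local stable limit theorems [KV2]. They recently obtained an almost sure invariance principle with error $o(\sqrt n\,(\log\log n)^{-1/p})$ for every $p>2$ [KV3].

### New results

**Theorem 1.** *Let $(X,m,T)$ be aperiodic, $d\ge1$ and $0<\sigma^2<1$. There is a centered $f:X\to\{-1,0,1\}^d$ with*
$$\mathrm{Err}_n(f,\sigma)=O(\psi(n)/n).$$
*If $T$ is ergodic and rigid, then $\limsup_n n\,\mathrm{Err}_n(f,\sigma)=\infty$ for every square integrable $f:X\to\mathbb Z^d$ and every $\sigma>0$.*

Since $2(\ln 2)^2<1$, this contains [KS1, Theorem 1.1]. It also determines the best rate valid in all aperiodic systems.

The upper bound comes from a structure theorem. A *$\nu$-walk* $(W_n)$ is the sequence of products of i.i.d. steps of law $\nu$, started at the identity $e$. Call $\nu$ *Liouville* if $(W_n)$ has trivial tail $\sigma$-algebra. By the Hewitt–Savage law, every probability measure on a countable abelian group is Liouville.

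**Theorem 2.** *Let $(X,m,T)$ be aperiodic and let $\nu$ be a Liouville measure on a countable group $G$. Let $r_n$ be integers with $0\le r_n\le n/2$ and $r_n\to\infty$. There is $f:X\to G$ of law $\nu$ with the following properties.*

*(i) For every $n$, $S_nf$ has the law of a product $ABC$, where $A$ and $C$ each have law $\nu^{r_n}$, and $B$ has law $\nu^{n-2r_n}$ and is independent of the pair $(A,C)$.*

*(ii) On an extension of the probability space there is a $\nu$-walk such that, almost surely, for every $n$ there is $t\in[n-r_n,n]$ with $S_tf=W_t$.*

Thus the law of $S_nf$ is that of a random walk whose first $r_n$ steps may be correlated with its last $r_n$ steps. The sequence $r_n$ may grow arbitrarily slowly.

**Theorem 3.** *Let $(X,m,T)$ be aperiodic and let $\nu$ be Liouville. There is $f:X\to G$ of law $\nu$ such that:*

*(a) $\|\mathcal L(S_nf)-\nu^n\|_1\to0$.*

*(b) If $G$ is abelian, then $\|\mathcal L(S_nf)-\nu^n\|_\infty=o(\|\nu^{\lceil n/2\rceil}\|_\infty)$.*

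*(c) If $G=\mathbb Z^d$ and $\nu$ has finite nonsingular covariance, then for all $n\geq 1$*
$$\|\mathcal L(S_nf)-\nu^n\|_1+n^{d/2}\|\mathcal L(S_nf)-\nu^n\|_\infty\le\psi(n)/n .$$

*(d) If $G=\mathbb Z^d$ and $\nu$ has finite support, then on an extension there is a $\nu$-walk with $|S_nf-W_n|\le\psi(n)$ for all $n$, almost surely.*

Part (b) yields stable local limit theorems in every aperiodic system. Part (d) yields an almost sure invariance principle with error $O(\log n)$. Both are derived in Section 5. The next theorem shows that (c), (d) and the Liouville hypothesis are sharp.

**Theorem 4.**

*(a) Let $T$ be ergodic and rigid, and let $f:X\to\mathbb Z^d$ be square integrable. Let $\Sigma$ be positive definite. Let $\gamma_n$ be either $\nu^n$, where $\nu$ is a law on $\mathbb Z^d$ with mean $\mu$ and covariance $\Sigma$, or the restriction to $\mathbb Z^d$ of the density of $N(n\mu,n\Sigma)$. Then both $n\|\mathcal L(S_nf)-\gamma_n\|_1$ and $n^{1+d/2}\|\mathcal L(S_nf)-\gamma_n\|_\infty$ are unbounded.*

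*(b) Let $T$ have zero entropy, let $f:X\to\mathbb Z^d$ take finitely many values, and let $\nu$ be a law on $\mathbb Z^d$ other than a point mass. Under every coupling with a $\nu$-walk, $\sup_n|S_nf-W_n|=\infty$ almost surely.*

*(c) Let $T$ have zero entropy and let $\nu$ have finite Shannon entropy. If some $f:X\to G$ of law $\nu$ satisfies $\|\mathcal L(S_nf)-\nu^n\|_1\to0$, then $\nu$ is Liouville.*

Zero entropy alone forces no error in the local limit theorem.

**Theorem 5.** *For every Liouville $\nu$ there are a mixing zero entropy system and a function $f$ on it with $\mathcal L(S_nf)=\nu^n$ for all $n$.*

### Double averages

The second main result of [KS1] concerns the averages
$$\frac1N\sum_{n\le N}1_A\circ T^{a_n}\cdot1_A\circ S^{b_n}\tag{1}$$
for non-commuting zero entropy maps $T,S$. Frantzikinakis and Host [FH] proved $L^2$ convergence when $a_n=n$ and $b_n$ is a polynomial of degree at least 2. Divergent examples were given:

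- by Huang, Shao and Ye [HSY], for two polynomials of degree at least 5;
- in [KS1, Theorem 1.2], for two polynomials of degree at least 2;
- by Ryzhikov [Ry], for two sequences whose gaps tend to infinity (with $L^2$ functions in place of indicators).

Mixing counterexamples to double recurrence along polynomials appear in [KS2].

**Theorem 6.** *Let $(a_n),(b_n)$ be injective sequences of nonzero integers whose ranges have upper Banach density zero. Let $(c_n)$ be any sequence in $[0,1/2]$. There are conjugate, invertible, mixing, zero entropy maps $T,S$ of a standard probability space $(Z,\mu)$, and a set $A$ of measure $1/2$, such that for all $n$*
$$\mu(T^{-a_n}A\cap S^{-b_n}A)=c_n,\qquad \mu(A\cap T^{-a_n}A\cap S^{-b_n}A)=c_n/2 .$$

If $(c_n)$ has divergent Cesàro means, then (1) diverges even weakly. If $c_n=0$ for all $n$, then double recurrence fails. After discarding finitely many terms, the theorem covers the three classes of sequences listed above. It also covers sequences whose gaps do not tend to infinity, such as the primes. By [FH], the density hypothesis cannot be dropped for either sequence.

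### Method

We generate an i.i.d. sequence from the top down, choosing products over long blocks first and then filling in bridges. This is the idea of Lévy's construction of Brownian motion and of the dyadic scheme in [KMT]. Widely separated scales make the procedure converge, in the spirit of Vershik's lacunary isomorphism theorem.

In our coding, the product over an interval uses the randomness of each scale only near the two endpoints. We then replace that randomness by functions on $X$ that are independent over long finite windows, as in [KV1].

## 2. Independent variables in an aperiodic system

The next lemma is a case of [KV1, Proposition 2] and [CKS, Proposition 3.1]. We give a short proof that also covers non-invertible maps.

**Lemma 7.** *Let $T$ be aperiodic, $\mathcal P$ a finite measurable partition, and $R\geq1$. There is $\xi:X\to\{\pm1\}$ such that $(\xi\circ T^s)_{0\le s\le R}$ is uniform on $\{\pm1\}^{R+1}$ and independent of $\mathcal P$.*

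*Proof.* By Poincaré recurrence, $m$ has no atoms. Let $B$ range over a countable algebra of measurable sets that separates points. The sets $B\setminus\bigcup_{s=1}^RT^{-s}B$ cover all non-periodic points. Making them disjoint gives a partition $E_1,E_2,\dots$ of $X$ mod 0 such that each $E_i$ contains $T^sx$ for at most one $s\in\{0,\dots,R\}$, for every $x$.

It suffices to find $\xi$ for which the finitely many integrals
$$\Phi_{P,J}(\xi)=\int_P\prod_{s\in J}\xi\circ T^s\,dm,\qquad P\in\mathcal P,\quad \emptyset\ne J\subset\{0,\dots,R\},$$
all vanish. They vanish at $\xi_0=0$.

Suppose they vanish at a function $\xi_{i-1}$ that is $\pm1$-valued on $E_1\cup\dots\cup E_{i-1}$ and zero elsewhere. Let $h$ be bounded and supported on $E_i$. In the expansion of $\Phi_{P,J}(\xi_{i-1}+h)$, every term with two or more factors $h\circ T^s$ is zero. Hence
$$\Phi_{P,J}(\xi_{i-1}+h)=\int_{E_i}h\,d\lambda_{P,J}$$
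for signed measures with $|\lambda_{P,J}|\le|J|\,m$.

By Lyapunov's convexity theorem, some $E\subset E_i$ satisfies $\lambda_{P,J}(E)=\lambda_{P,J}(E_i)/2$ for all $P,J$. So all the integrals vanish at $\xi_i=\xi_{i-1}+1_E-1_{E_i\setminus E}$. Take $\xi=\lim\xi_i$ and use bounded convergence. ∎

**Lemma 8.** *Let $T$ be aperiodic and $1\le R_0\le R_1\le\cdots$. There are $\zeta_j:X\to[0,1]^2$, $j\ge0$, such that for every $k\geq0$ the family*
$$(\zeta_j\circ T^s:\ j\ge k,\ 0\le s\le R_j)$$
*is i.i.d. uniform and independent of $(\zeta_j\circ T^s:\ j<k,\ 0\le s\le R_k)$.*

*Proof.* Using Lemma 7, choose $\xi_0,\xi_1,\dots$ successively so that $(\xi_i\circ T^s)_{0\le s\le R_i}$ is uniform and independent of $(\xi_h\circ T^s)_{h<i,\,0\le s\le R_i}$. Then for each $k$ the family
$$\mathcal U_k=(\xi_i\circ T^s:\ i\ge k,\ 0\le s\le R_i)$$
consists of independent fair signs. It is independent of $\mathcal V_k=(\xi_i\circ T^s:i<k,\ 0\le s\le R_k)$.

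Choose disjoint infinite sets $O_j\subset\{j,j+1,\dots\}$. Use the signs $\xi_i$, $i\in O_j$, as the binary digits of the two coordinates of $\zeta_j$. The members of the first family in the statement use disjoint parts of $\mathcal U_k$. The second family uses only $\mathcal V_k$ and other members of $\mathcal U_k$. ∎

## 3. A coding of the random walk

Fix a Liouville measure $\nu$. Intervals of times are intervals of integers.

### Bridges

For $0\le l\le n$ and $y\in\operatorname{supp}\nu^n$, let
$$\beta_{l,n,y}(z)=\frac{\nu^l(z)\,\nu^{n-l}(z^{-1}y)}{\nu^n(y)}$$
be the law of $W_l$ given $W_n=y$. Put
$$\varepsilon(l,n)=\sum_y\nu^n(y)\,\|\beta_{l,n,y}-\nu^l\|_1=\sum_z\nu^l(z)\,\|\delta_z*\nu^{n-l}-\nu^n\|_1 .$$
By the Markov property, $\beta_{l,n,W_n}(z)=\Pr(W_l=z\mid W_n,W_{n+1},\dots)$. Reverse martingale convergence and tail triviality show that this tends to $\nu^l(z)$ almost surely. Scheffé's lemma and bounded convergence give
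$$\lim_{n\to\infty}\varepsilon(l,n)=0\quad\text{for each }l.\tag{2}$$

Fix Borel maps $\Gamma_l:[0,1]\to\operatorname{supp}\nu^l$ with law $\nu^l$ under Lebesgue measure. By maximal coupling, choose Borel maps $\Gamma_{l,n,y}:[0,1]\to\operatorname{supp}\beta_{l,n,y}$ with law $\beta_{l,n,y}$ such that
$$\operatorname{Leb}(\Gamma_{l,n,y}\ne\Gamma_l)=\tfrac12\|\beta_{l,n,y}-\nu^l\|_1 .$$

### Scales

Put $N_0=p_0=1$. Given $N_k$, use (2) to choose an integer $Q_k\ge N_k$ such that
$$\varepsilon(l,n)\le2^{-k}\quad\text{whenever }l\le N_k,\ n\ge Q_k.\tag{3}$$
Then choose $p_{k+1}\in(0,1)$ and an integer $N_{k+1}>Q_k$ with
$$p_{k+1}+(1-p_{k+1})^{N_{k+1}}\le2^{-k-1}/Q_k .$$
Set $D_k=2N_{k+1}$.

Let $\Omega$ be the space of arrays $\omega_{j,s}=(u_{j,s},v_{j,s})\in[0,1]^2$, indexed by $j\ge0$ and $s\in\mathbb Z$. Let $\mathbb P$ make all entries independent and uniform. Let $\tau$ be the shift in $s$. Define
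$$\Delta_k(t)=\{(j,s):j\ge k,\ |s-t|\le D_j\},\qquad\Delta(t)=\Delta_0(t).$$

### Blocks

Let $M'_j$ be the set of $s\in\mathbb Z$ such that either $v_{j,s}\le p_j$, or $v_{j,s'}>p_j$ for all $s'\in[s,s+N_j)$. For every $\omega$, each interval of length $N_j$ meets $M_j'$. Put $M_k=\bigcup_{j\ge k}M'_j$. Then $\mathbb Z=M_0\supset M_1\supset\cdots$, and
$$\mathbb P(s\in M_{k+1})\le\sum_{j\ge k}2^{-j-1}/Q_j\le2^{-k}/Q_k.\tag{4}$$

A *block of level $k$* is an interval $[a,b)$ whose endpoints are consecutive points of $M_k$. Its length is at most $N_k$. Blocks of different levels are regarded as distinct. The *children* of a block of level $k+1$ are the level $k$ blocks it contains. Write $I_k(t)$ for the level $k$ block containing $t$.

### Values

Fix $K\ge0$. We give each block $I$ of level at most $K$ a *$K$-value* in $\operatorname{supp}\nu^{|I|}$.

A level $K$ block $[a,b)$ receives $\Gamma_{b-a}(u_{K,a})$. Suppose a level $k+1$ block $[a,b)$ has received $y_0$, and its children are $[t_i,t_{i+1})$, where $a=t_0<\dots<t_h=b$. Define successively
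$$z_i=\Gamma_{t_{i+1}-t_i,\;b-t_i,\;y_i}(u_{k,t_i}),\qquad y_{i+1}=z_i^{-1}y_i,\tag{5}$$
and give $[t_i,t_{i+1})$ the $K$-value $z_i$. Inductively $y_i\in\operatorname{supp}\nu^{b-t_i}$. Hence $y_h=e$ and $y_0=z_0\cdots z_{h-1}$.

Call $t$ *good* if, for all large $K$, the block $I_K(t)$ has equal $K$-value and $(K+1)$-value. All points of a block are good if one is. If $t$ is good, then the $K$-values of each $I_k(t)$ and of its descendants are eventually constant in $K$, because rule (5) does not involve $K$.

Let $F_t(\omega)$ be the limiting value of the level 0 block $\{t\}$ if $t$ is good, and $e$ otherwise. Then $F_t=F_0\circ\tau^t$. For a finite interval $I$, write $F(I)$ for the ordered product of the $F_t$, $t\in I$. On a block of good points, $F(I)$ is the limiting value of $I$. Finally, put
$$F_k^+(t)=F\big(I_k(t)\cap[t,\infty)\big),\qquad F_k^-(t)=F\big(I_k(t)\cap(-\infty,t]\big).$$

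**Lemma 9.**

*(a) The block $I_k(t)$, the product $F(I_k(t))$ and the goodness of $t$ are functions of $\omega|_{\Delta_k(t)}$.*

*(b) When $t$ is good, $F_k^\pm(t)$ are functions of $I_k(t)$, $F(I_k(t))$ and $\omega|_{\Delta(t)\setminus\Delta_k(t)}$. Consequently $F_k^\pm(t)$ are always functions of $\omega|_{\Delta(t)}$.*

*(c) Under $\mathbb P$, all $t$ are almost surely good, and $(F_t)$ is i.i.d. with law $\nu$ and independent of $(M_k)_{k\ge0}$.*

*Proof.* We make two observations.

First, $I_K(t)$ and its $K$-value are functions of $\omega|_{\Delta_K(t)}$. Indeed, $I_K(t)$ is determined by the sets $M'_j\cap[t-N_K,t+N_K]$ for $j\ge K$, and $N_K+N_j\le D_j$.

Second, let $j<K$. The children of $I_{j+1}(t)$ and their $K$-values are computed from $I_{j+1}(t)$, its $K$-value, and the entries $\omega_{j,s}$ with $|s-t|\le D_j$. The rule does not depend on $K$. Indeed, the children are cut out by $M'_j$, and $N_{j+1}+N_j\le D_j$.

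Descending from level $K$ to level $k$ and letting $K\to\infty$ proves (a). Each of the two intervals defining $F_k^\pm(t)$ is a disjoint union of $\{t\}$ and some children of $I_1(t),\dots,I_k(t)$. So the second observation proves (b).

For (c), condition on all $v_{j,s}$. In (5), suppose $y_i$ has law $\nu^{b-t_i}$ and is independent of $u_{k,t_i}$. Then $(z_i,y_{i+1})$ has law $\nu^{t_{i+1}-t_i}\otimes\nu^{b-t_{i+1}}$. For fixed $K$, each $u_{k,s}$ is used at most once. Induction therefore shows that, for each $k\le K$, the $K$-values of the level $k$ blocks $I$ are independent with laws $\nu^{|I|}$.

Write $I_{K+1}(t)=[a,b)$ and $I_K(t)=[t_i,t_{i+1})$. Put $l=t_{i+1}-t_i$ and $n=b-t_i$. The $K$-value and the $(K+1)$-value of $I_K(t)$ are
$$\Gamma_l(u_{K,t_i})\quad\text{and}\quad\Gamma_{l,n,y_i}(u_{K,t_i}).$$
They differ with conditional probability $\varepsilon(l,n)/2$. Here $l\le N_K$, and $n>Q_K$ unless $M_{K+1}$ meets $(t,t+Q_K]$. By (3) and (4), they differ with unconditional probability at most $2^{1-K}$.

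By Borel–Cantelli, every $t$ is almost surely good. For each $K$, the level 0 values are i.i.d. with law $\nu$ given $(v_{j,s})$. This property passes to the almost sure limit. ∎

## 4. Proof of Theorem 2

Choose integers $1\le L_0<L_1<\cdots$ such that $r_n\ge N_k$ whenever $k\geq1$ and $n>L_{k-1}$. Apply Lemma 8 with $R_j=L_j+2D_j$. For $x\in X$ define an array by
$$\omega_{j,s}(x)=\zeta_j(T^{s+D_j}x)\quad(s\ge-D_j),$$
with all other entries equal to $(0,0)$. Put $f(x)=F_0(\omega(x))$.

For $t\ge0$, the arrays $\tau^t\omega(x)$ and $\omega(T^tx)$ agree on $\Delta(0)$. Therefore
$$f(T^tx)=F_t(\omega(x)),\qquad S_nf(x)=F([0,n))(\omega(x)).$$
Also, by Lemma 8 and invariance of $m$:

$(*)$ For each $t\ge0$, the entries of $\omega(x)$ in $\Delta(t)$ are i.i.d. uniform.

By Lemma 9, every $t\ge0$ is almost surely good and $f$ has law $\nu$.

**Proof of (i).** If $n\le L_0$, all entries in $\bigcup_{0\le t<n}\Delta(t)$ are i.i.d. uniform. Then $S_nf$ has law $\nu^n$, and we take $A,B,C$ independent.

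Now let $L_{k-1}<n\le L_k$ and $r=r_n\ge N_k$. Call an entry in $\bigcup_{0\le t<n}\Delta(t)$ *high* if its row $j$ satisfies $j\ge k$, and *low* otherwise. The entries of row $j$ involve $\zeta_j\circ T^s$ with $0\le s<n+2D_j$. So by Lemma 8 the high entries are i.i.d. uniform and independent of the low entries.

Let $\Pi=(J_1,\dots,J_q)$ be the list of level $k$ blocks meeting $[0,n)$. We have $q\ge2$, since $n\ge2r>N_k$. By Lemma 9(a), $\Pi$ and the products $F(J_i)$ are functions of the high entries. They therefore have the same joint law as under $\mathbb P$, and they are independent of the low entries. Hence, given $\Pi$, the variables $F(J_1),\dots,F(J_q)$ and the family of low entries are mutually independent, and $F(J_i)$ has law $\nu^{|J_i|}$.

Let $a=|J_1\cap[0,n)|$ and $c=|J_q\cap[0,n)|$. Both are at most $r$. Write $S_nf=A_0B_0C_0$, where
$$A_0=F_k^+(0),\qquad B_0=F(J_2)\cdots F(J_{q-1}),\qquad C_0=F_k^-(n-1).$$
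By Lemma 9(b), $(A_0,C_0)$ is almost surely a function of $\Pi$, $F(J_1)$, $F(J_q)$ and the low entries. Therefore
$$\mathcal L(B_0\mid a,c,A_0,C_0)=\nu^{n-a-c}.\tag{6}$$

The pair $(a,A_0)$ is a function of the entries in $\Delta(0)$. The pair $(c,C_0)$ is a function of the entries in $\Delta(n-1)$. By $(*)$, each pair has the same law as under $\mathbb P$. So Lemma 9(c) gives
$$\mathcal L(A_0\mid a)=\nu^a,\qquad\mathcal L(C_0\mid c)=\nu^c.\tag{7}$$

Given $(a,c,A_0,C_0)$, sample $B',B,B''$ independently with laws $\nu^{r-a},\nu^{n-2r},\nu^{r-c}$. Put $A=A_0B'$ and $C=B''C_0$. By (6), $ABC$ has the law of $S_nf$. By (7), both $A$ and $C$ have law $\nu^r$. The conditional law of $B$ is constant, so $B$ is independent of $(A,C)$.

**Proof of (ii).** On $(X\times\Omega,m\times\mathbb P)$ define an array $\omega'$ as follows. It agrees with $\omega(x)$ at those $(j,s)$ with $-D_j\le s\le L_j+D_j$, and its other entries come from the factor $\Omega$. By Lemma 8, $\omega'$ has law $\mathbb P$. Thus $W_n=F([0,n))(\omega')$ is a $\nu$-walk.

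If $n\le L_0$, then $S_nf=W_n$. If $L_{k-1}<n\le L_k$, the two arrays agree on $\Delta(0)$ and on $\Delta_k(t)$ for $0\le t<n$. By Lemma 9 they give the same blocks $J_i$, the same products $F(J_i)$, and the same $F_k^+(0)$. Hence $S_tf=W_t$ for all $t\in M_k(\omega(x))\cap[1,n]$. The interval $(n-N_k,n]$ contains such a $t$, and $N_k\le r_n$. ∎

## 5. Local limit theorems

### Proof of Theorem 3

Put $h=\lfloor n/4\rfloor$. By (2) there are integers $\rho_n\to\infty$ with $0\le\rho_n\le n/8$ and
$$\max_{r\le\rho_n}\big(\varepsilon(r,n-r)+\varepsilon(r,h)\big)\to0 .$$
Apply Theorem 2 with $r=r_n=\min(\rho_n,\lfloor\psi(n)/\kappa\rfloor)$, where $\kappa$ is a large constant depending only on $\nu$.

**(a)** We have $\mathcal L(S_nf)=\mathbb E[\delta_A*\nu^{n-2r}*\delta_C]$ and $\nu^n=\mathbb E[\nu^{n-r}*\delta_C]$. Hence
$$\|\mathcal L(S_nf)-\nu^n\|_1\le\mathbb E\|\delta_A*\nu^{n-2r}-\nu^{n-r}\|_1=\varepsilon(r,n-r)\to0 .$$

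**(b)** Since $\mathbb E\delta_A=\mathbb E\delta_C=\nu^r$, expanding the product gives
$$\mathcal L(S_nf)-\nu^n=\theta_n*\nu^{n-2h},\qquad
\theta_n=\mathbb E\big[(\delta_A*\nu^{h-r}-\nu^h)*(\delta_C*\nu^{h-r}-\nu^h)\big].\tag{8}$$
By Cauchy–Schwarz,
$$\|\theta_n\|_1\le\mathbb E\|\delta_A*\nu^{h-r}-\nu^h\|_1^2\le2\varepsilon(r,h)\to0.\tag{9}$$
Since $n-2h\ge\lceil n/2\rceil$, the sup norm of (8) is at most $\|\theta_n\|_1\|\nu^{\lceil n/2\rceil}\|_\infty$.

**(c)** We use two standard estimates. For $z,z'\in\operatorname{supp}\nu^r$, with implied constants depending only on $\nu$,
$$\|(\delta_z-\delta_{z'})*\nu^N\|_1\lesssim\frac{|z-z'|}{\sqrt{N+1}},\qquad\|\nu^N\|_\infty\lesssim (N+1)^{-d/2}.\tag{10}$$

Here is the usual proof, by extracting Bernoulli parts. The differences of points of $\operatorname{supp}\nu$ generate a lattice $\Lambda$ of rank $d$. Choose generators $e_i=y_i-y_i'$, $1\le i\le q$, among the nonzero such differences, with $e_1,\dots,e_d$ linearly independent. Put $\alpha_i=(\delta_{y_i}+\delta_{y_i'})/2$. For small $p>0$, write $\nu=p\sum_i\alpha_i+(1-qp)\nu'$ with $\nu'$ a probability measure. Then $\nu^N$ is a mixture of the measures
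$$\alpha_1^{n_1}*\dots*\alpha_q^{n_q}*(\nu')^{N-\sum n_i},$$
where each $n_i$ is binomial with parameters $N,p$.

We have $\|\alpha_i^k\|_\infty\le(k+1)^{-1/2}$. By unimodality, $\|(\delta_{e_i}-\delta_0)*\alpha_i^k\|_1\le2(k+1)^{-1/2}$. Also $\mathbb E(n_i+1)^{-1}\le1/(p(N+1))$. The first estimate follows, because $z-z'\in\Lambda$ is a sum of $O(|z-z'|)$ elements $\pm e_i$.

For the second estimate, each measure in the mixture has sup norm at most $\prod_{i\le d}(n_i+1)^{-1/2}$. Outside an event of exponentially small probability, all $n_i\ge pN/2$. This proves (10).

Let $A'$ be an independent copy of $A$. Since $h-r+1\ge n/8$, Jensen's inequality with (9) and (10) gives
$$\|\theta_n\|_1\lesssim\frac{\mathbb E|A-A'|^2}{n}\lesssim\frac rn .$$
By (8) and (10), the left side of (c) is $O(r/n)$. This is at most $\psi(n)/n$ if $\kappa$ is large enough.

**(d)** Theorem 2(ii) gives $|S_nf-W_n|\le r_n\operatorname{diam}(\operatorname{supp}\nu)$. Take $\kappa$ at least this diameter. ∎

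### The upper bound in Theorem 1

Let $\nu$ be the $d$-fold product of $\frac{\sigma^2}2(\delta_{-1}+\delta_1)+(1-\sigma^2)\delta_0$. This walk is symmetric, irreducible, aperiodic and of finite range, with covariance $\sigma^2I$. For such a walk, $\nu^n(x)$ differs from the corresponding Gaussian density by $O(n^{-1-d/2})$, uniformly in $x$ [LL, Theorem 2.1.1]. Now apply Theorem 3(c). ∎

### Two further consequences

**Stable local limits.** Let $\nu$ be a law on $\mathbb Z$ with maximal span 1. Suppose $(W_n-a_n)/b_n$ converges in law to a stable distribution with density $g$. Gnedenko's theorem [IL, Theorem 4.2.1] says that $\sup_x|b_n\nu^n(x)-g((x-a_n)/b_n)|\to0$. Since $g$ is bounded and $b_n$ is regularly varying, $\|\nu^{\lceil n/2\rceil}\|_\infty=O(1/b_n)$. So by Theorem 3(b), every aperiodic system carries $f$ of law $\nu$ with
$$\sup_{x\in\mathbb Z}\big|b_n\,m(S_nf=x)-g((x-a_n)/b_n)\big|\to0 .$$

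**Almost sure invariance principle.** A centered real walk with bounded steps can be coupled with Brownian motion of the same variance with almost sure error $O(\log n)$ [KMT]. Apply this to each coordinate of the walk used for Theorem 1, and use Theorem 3(d) with $\psi(n)\le\log(n+1)$. The resulting $\{-1,0,1\}^d$-valued function satisfies, on an extension,
$$S_nf=\sigma\,\mathbf B(n)+O(\log n)\quad\text{almost surely},$$
where $\mathbf B$ is standard Brownian motion in $\mathbb R^d$.

## 6. Optimality: proof of Theorem 4

**(a)** This part includes the lower bound in Theorem 1. Suppose one of the two sequences is bounded. Put $\bar S_j=S_jf-j\mu$. Let $V_j$ be the centered $\nu$-walk in the first case, and the walk with $N(0,\Sigma)$ steps in the second.

For each $\varphi\in C_c^\infty(\mathbb R^d)$ there is a constant $\kappa_\varphi$ with
$$\big|\mathbb E\varphi(\bar S_j/\sqrt n)-\mathbb E\varphi(V_j/\sqrt n)\big|\le\kappa_\varphi/n\qquad(n/2\le j\le2n).\tag{11}$$
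Indeed, $x\mapsto\varphi((x-j\mu)/\sqrt n)$ is bounded, and its support meets $O(n^{d/2})$ unit lattice cubes. In the Gaussian case we must also replace a lattice sum by an integral. The integrand has second derivatives $O(n^{-1-d/2})$, so by the midpoint rule this costs $O(1/n)$.

By (11), $\bar S_n/\sqrt n$ converges in law to $\mathcal Z\sim N(0,\Sigma)$. In particular
$$\mathbb E|\bar S_l|^2\to\infty\quad\text{as }l\to\infty.\tag{12}$$

Fix $\varphi\in C_c^\infty$ whose Hessian satisfies $M:=\mathbb E\nabla^2\varphi(\mathcal Z)\ge I$. For example, take $\varphi(x)=|x|^2\chi(x/R)$, where $\chi$ is a smooth cutoff equal to 1 near 0 and $R$ is large.

Put $H_n=\nabla^2\varphi(\bar S_n/\sqrt n)$. These matrix-valued functions are uniformly bounded, and $H_n-H_n\circ T\to0$ in measure. Every weak-* limit point in $L^\infty$ is therefore invariant, and hence constant. Since $\mathbb EH_n\to M$, we get $H_n\to M$ weak-*. This step is Eagleson's argument [Ea].

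Fix $l$. For $n\geq 2l$ put
$$A=\bar S_l,\qquad B=\bar S_{n-l}\circ T^l,\qquad C=\bar S_l\circ T^n,\qquad \Phi_n(j)=\mathbb E\varphi(\bar S_j/\sqrt n).$$
Both $A+B$ and $B+C$ have the law of $\bar S_n$. Consequently
$$
\begin{aligned}
n\big[\Phi_n(n+l)-2\Phi_n(n)+\Phi_n(n-l)\big]
&=\mathbb E\int_0^1\!\!\int_0^1\Big\langle\nabla^2\varphi\Big(\frac{B+sA+tC}{\sqrt n}\Big)A,\,C\Big\rangle\,ds\,dt\\
&=\mathbb E\langle H_nA,C\rangle+o(1).
\end{aligned}\tag{13}
$$
The last step holds because $\nabla^2\varphi$ is bounded and uniformly continuous, and $|A||C|\le|A|^2+|C|^2$ is uniformly integrable in $n$.

Along a rigidity sequence, $C\to A$ in $L^2$. So (13) tends to $\mathbb E\langle MA,A\rangle\ge\mathbb E|\bar S_l|^2$.

The same computation applies to $V$. There $C$ is centered and independent of $(A,V_n)$, so the limit is 0. By (11), $\mathbb E|\bar S_l|^2\le4\kappa_\varphi$ for every $l$. This contradicts (12).

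**A consequence of zero entropy.** In (b) and (c), the word $(f,\dots,f\circ T^{n-1})$ has entropy $h_n=o(n)$. Let $\mathcal N_n$ be the set of words of probability at least $\exp(-\sqrt{n(h_n+1)})$. Then $|\mathcal N_n|\le e^{o(n)}$. By Markov's inequality, the word lies in $\mathcal N_n$ with probability tending to 1.

**(b)** Fix $K$. Since $\nu$ is not a point mass, there is $l$ with $\sup_z\Pr(|W_l-z|\le2K)\le1/2$. The probability that the walk stays within $K$ of any given path up to time $n$ is then at most $2^{-\lfloor n/l\rfloor}$. Hence
$$\Pr\Big(\sup_t|S_tf-W_t|\le K\Big)\le o(1)+|\mathcal N_n|\,2^{-\lfloor n/l\rfloor}\to0 .$$

**(c)** With probability tending to 1, $S_nf$ lies in a deterministic set of size $e^{o(n)}$. By hypothesis, so does $W_n$. For $\nu$ of finite entropy, $-n^{-1}\log\nu^n(W_n)$ converges almost surely to a constant, and this constant is zero exactly when $\nu$ is Liouville [De, KaV]. Concentration on $e^{o(n)}$ points forces it to be zero. ∎

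## 7. Independence along sparse sets

Theorems 5 and 6 rest on the next proposition. Processes with any fixed number of coordinates independent are due to Flaminio [Fl]. A topological analogue for sets of zero Banach density is due to Pavlov [Pa].

**Proposition 10.** *Let $q:\mathbb N\to\mathbb N$ satisfy $q(l)=o(l)$. There are an invertible mixing zero entropy system $(Z,\mu,T)$ and $g:Z\to\mathbb F_2$ with the following property. If $E\subset\mathbb Z$ satisfies $|E\cap I|\le q(|I|)$ for all finite intervals $I$, then $(g\circ T^n)_{n\in E}$ are independent fair bits.*

*Proof.* We may assume $q(l)\ge\sqrt l$. Put $b(l)=\sum_{i\le q(l)}\binom li=2^{o(l)}$.

*Small subspaces.* Every subspace $V\subset\mathbb F_2^l$ has a subspace $V^\circ$ of dimension at most $1+\log_2b(l)$ that has the same projection as $V$ on every set of at most $q(l)$ coordinates.

This is the Gilbert–Varshamov argument. Let $V^\circ$ be spanned by $s=1+\lfloor\log_2b(l)\rfloor$ independent uniform vectors of $V$. At most $b(l)$ linear forms involve at most $q(l)$ coordinates. Each such form that is nonzero on $V$ vanishes on $V^\circ$ with probability $2^{-s}$. Since $b(l)2^{-s}<1$, for some choice none of them does. The projections then have the same annihilators, so they coincide. Fix one such $V^\circ$ for each $l$ and $V$.

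*Construction.* Let $(Y,R)$ be an invertible mixing zero entropy system on a nonatomic space, such as the time-one horocycle map of a compact hyperbolic surface. Alpern's lemma [Al] says that an invertible aperiodic system can be partitioned into towers of heights 2 and 3. Apply it successively to induced maps. This gives $Y=Y_0\supset Y_1\supset\cdots$ such that the return time to $Y_k$, under the map induced on $Y_{k-1}$, is 2 or 3.

For almost every $y$, the visits of its orbit to $Y_k$ cut $\mathbb Z$ into *$k$-intervals*. Their lengths lie between $2^k$ and $3^k$. Put $C_I=\mathbb F_2$ for each 0-interval. For a $k$-interval $I$ with $k\ge1$, put
$$C_I=\Big(\prod_{I'}C_{I'}\Big)^\circ\subset\mathbb F_2^I,$$
where $I'$ runs over the $(k-1)$-intervals in $I$.

The products $K_k(y)=\prod_IC_I$ over all $k$-intervals form a decreasing sequence of compact subgroups of $\mathbb F_2^{\mathbb Z}$. Let $\lambda_y$ be Haar measure on $K(y)=\bigcap_kK_k(y)$. The construction is measurable and equivariant in $y$. So $\mu=\int\delta_y\times\lambda_y\,dy$ is invariant under $T=R\times\text{shift}$ on $Z=Y\times\mathbb F_2^{\mathbb Z}$. Put $g(y,z)=z_0$.

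*Independence.* For finite $J\subset\mathbb Z$, let $\pi_J$ be the coordinate projection. Under $\lambda_y$, the word $z|_J$ is uniform on $\pi_JK(y)$. By compactness, $\pi_JK(y)=\bigcap_k\pi_JK_k(y)$. By construction,
$$\pi_JK_k(y)=\pi_JK_{k-1}(y)\quad\text{if }|J\cap I|\le q(|I|)\text{ for all }k\text{-intervals }I.\tag{14}$$
For $J\subset E$ this applies for every $k\geq1$, so $\pi_JK(y)=\mathbb F_2^J$.

*Mixing.* Let $\phi_1,\phi_2$ be bounded functions on $Z$ that depend on $z$ only through finite sets $J_1,J_2$. Choose $k$ with $|J_1|+|J_2|\le2^{k/2}$, and put $J=J_1\cup(J_2+n)$. By (14), $\pi_JK(y)=\pi_JK_k(y)$.

For large $n$, no $k$-interval meets both $J_1$ and $J_2+n$. The restrictions of $z$ to these sets are then independent under $\lambda_y$. With $\bar\phi_i(y)=\int\phi_i\,d\lambda_y$, we get
$$\int\phi_1\cdot\phi_2\circ T^n\,d\mu=\int\bar\phi_1\cdot\bar\phi_2\circ R^n\,dy\longrightarrow\int\phi_1\,d\mu\int\phi_2\,d\mu .$$
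Such functions are dense in $L^2(\mu)$, so $T$ is mixing.

*Entropy.* Let $\eta_k=\sup_{l\ge2^k}(1+\log_2b(l))/l$, so that $\eta_k\to0$. For all $k$ and $n$,
$$\dim\pi_{[0,n)}K(y)\le\eta_k(n+2\cdot3^k).$$
So $T$ has zero entropy relative to $R$. By the Abramov–Rokhlin formula, $T$ has zero entropy. ∎

### Proof of Theorem 6

As in [FH, HSY, KS1], we obtain $S$ by conjugating $T$.

Let $E_0=\{0\}\cup\{a_n\}\cup\{b_n\}$. Choose an infinite set $E_1$ of upper Banach density zero that is disjoint from $E_0$. Put $E=E_0\cup E_1$, and apply Proposition 10 with $q(l)=\max_t|E\cap[t,t+l)|$. Write $g_n=g\circ T^n$.

From the bits $(g_n)_{n\in E_1}$, form independent uniform variables $U_0,U_1,\dots$ on $[0,1]$. They are independent of $(g_n)_{n\in E_0}$. Put $w_n=1_{\{U_n>2c_n\}}$, and define maps $Z\to\mathbb F_2^{\{0,1,\dots\}}$ by
$$\pi=(g_0,\ g_{a_1}+w_1,\ g_{a_2}+w_2,\dots),\qquad\pi'=(g_0,\ g_{b_1},\ g_{b_2},\dots).$$
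Both send $\mu$ to Haar measure. Both are independent of $U_0$, so their conditional measures are nonatomic.

By Rokhlin's theorem [Ro], a factor map between standard probability spaces with nonatomic conditional measures is isomorphic, over its base, to the projection from the product of the base with $[0,1]$. Hence there is an automorphism $\Phi$ of $(Z,\mu)$ with $\pi'\circ\Phi=\pi$.

Put $S=\Phi^{-1}T\Phi$ and $A=\{g=0\}$. Since $g\circ\Phi=g$,
$$g\circ S^{b_n}=g_{b_n}\circ\Phi=g_{a_n}+w_n .$$
Therefore $T^{-a_n}A\cap S^{-b_n}A=\{g_{a_n}=0,\ w_n=0\}$. This set has measure $c_n$ and is independent of $A$. ∎

### Proof of Theorem 5

Use the coding of Section 3. For each $j\ge0$, take countably many copies of the system in Proposition 10 with $q\equiv4D_j+2$. Let $T$ be the product of all these systems. It is mixing and has zero entropy.

Use the functions $g$ of the copies belonging to $j$ as binary digits of a function $\zeta_j$ with values in $[0,1]^2$. Put $\omega_{j,s}=\zeta_j\circ T^s$ and $f=F_0(\omega)$.

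Row $j$ of $\Delta(0)\cup\Delta(n)$ has at most $4D_j+2$ entries. Hence the entries of $\omega$ in $\Delta(0)\cup\Delta(n)$ are i.i.d. uniform. On the event $\{n\in I_k(0)\}$,
$$F([0,n))=F_k^+(0)\,F_k^+(n)^{-1}.$$
By Lemma 9, this event and the right side are functions of the entries in $\Delta(0)\cup\Delta(n)$. By (4), the probability of the event tends to 1 as $k\to\infty$. So $S_nf=F([0,n))$ has the same law as under $\mathbb P$, namely $\nu^n$. ∎
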